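\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{CV}^{\infty}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\tom}{\tilde\omega}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Autr}{\mathrm{Aut}_{\mathrm{red}}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

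\title[The Yau--Tian--Donaldson correspondence by averaging]
{The Yau--Tian--Donaldson correspondence on toric fibrations by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jubert's theorem that a compatible K\"ahler class on a
semi-simple principal toric fibration contains an extremal metric if and only if
it contains a compatible one, if and only if the Delzant polytope of the fiber
is weighted uniformly K-stable. To each torus-invariant metric we attach an
explicit compatible metric whose Mabuchi energy is no larger. This takes the
place of the continuity method and of the weighted estimates in earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Calabi \cite{Ca1} called a K\"ahler metric \emph{extremal} when its scalar
curvature is a Killing potential. The Yau--Tian--Donaldson program asks for a
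stability condition that detects the K\"ahler classes containing such a metric.
For toric manifolds, Donaldson \cite{Do} expressed stability through a linear
functional on the convex functions of the moment polytope.

Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{ACGT1,ACGT2}
extended this picture to certain bundles with toric fiber over a product of
constant scalar curvature K\"ahler (cscK) manifolds. These bundles carry
\emph{compatible} metrics, which are built from a single convex function on the
polytope $P$ of the fiber. It was conjectured in \cite{ACGT2} that compatible
metrics suffice to solve the extremal problem in their class, and that
solvability is governed by a weighted stability condition on $P$. The difficulty
is that $P$ only sees the compatible metrics. The base may have no symmetry at
all, so these are in general not the fixed points of a group action.

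\subsection{Main results}
We give a new proof of the following theorem of Jubert
\cite[Theorems 1--3]{Ju}. The terms are defined in \S\ref{s:fibrations} and
\S\ref{s:stability}.

\begin{mainthm}\label{t:main}
Let $M\to S$ be a semi-simple principal toric fibration with fiber
$(V,[\omega_0],\T)$ and Delzant polytope $P$. Let $\alpha$ be a compatible
K\"ahler class and $(v,w)$ its weights, given by \eqref{e:v} and \eqref{e:w}.
The following are equivalent:
\begin{enumerate}
\item $\alpha$ contains an extremal K\"ahler metric;
\item $\alpha$ contains a compatible extremal K\"ahler metric;
\item $[\omega_0]$ contains a $(v,w)$-cscK metric;
\item $P$ is $(v,w)$-uniformly K-stable.
\end{enumerate}
\end{mainthm}

The proof in \cite{Ju} reruns the continuity method of Chen--Cheng and He
\cite{CC,He} inside the space of compatible metrics. This requires splitting the
linearized operators along the fibration, proving openness in the subspace, and
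following the ansatz through a limit taken modulo automorphisms. That method is
extended to other fibers in \cite{AJL}. A second route works on $V$. It uses the
weighted coercivity theorem of \cite{AJL} and the extension of the Chen--Cheng
estimates and continuity method to weighted metrics \cite{DJL,HL}. The two
routes are combined in \cite{JY} to treat projective bundles over curves.

Our proof rests instead on one inequality. Let $\tom\in\alpha$ be any
$\T$-invariant metric. The Legendre transform of its potential along the fibers
is a function $u$ on $S\times P$. For each $x\in P$, the function $-u(\cdot,x)$
is a K\"ahler potential, relative to a cscK metric $\omega_x$ on $S$, of the
K\"ahler quotient $\chi_x$ of $\tom$ at level $x$. We average $u$ over $S$ by
means of the Monge--Amp\`ere energy $E$:
\begin{equation}\label{e:ubar}
\bar u(x):=-E_{\omega_x}\big(-u(\cdot,x)\big).
\end{equation}

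\begin{mainthm}\label{t:average}
The function $\bar u$ is the symplectic potential of a compatible metric in
$\alpha$, and
\[
\cM(\tom)\ \ge\ \cM_{v,w}(\bar u)+\int_P\cM^S_x(\chi_x)\,v\,dx .
\]
Here $\cM$ is the relative Mabuchi energy of $M$, $\cM_{v,w}$ is its restriction
to compatible metrics, and $\cM^S_x\ge0$ is the Mabuchi energy of
$(S,\omega_x)$.
\end{mainthm}

Averaging an extremal metric therefore gives a compatible minimizer of $\cM$.
This proves $(1)\Leftrightarrow(2)\Leftrightarrow(3)$ without the Chen--Cheng
estimates. The inequality also turns the stability of $P$ into properness of
$\cM$ on \emph{all} invariant metrics. So for $(4)\Rightarrow(1)$ we need only
the statement of the unweighted Chen--Cheng--He theorem, which is also an input
of \cite{Ju}, and nothing from its proof. We use no result of
\cite{Ju,AJL,DJL,HL}.

The closest precedent we know is Huang's splitting theorem for products of toric
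manifolds \cite{Hu}, where a symplectic potential is averaged linearly over one
factor. The description of invariant metrics through their quotients in
\S\ref{ss:legendre} is classical, see Pedersen--Poon \cite{PP} and
Burns--Guillemin \cite{BG}. The two convexity arguments of \S\ref{s:stability}
are due to Donaldson \cite{Do}, Zhou--Zhu \cite{ZZ} and Chen--Li--Sheng
\cite{CLS}, with weighted versions in \cite{LLS,Ju}; we include their proofs.
What appears to be new is the nonlinear average \eqref{e:ubar}, the concavity
property behind it (Lemma \ref{l:concave}), and Theorem \ref{t:average}.

\subsection{Outline of the paper}
Section \ref{s:general} states the general results we quote. Section
\ref{s:fibrations} describes the fibrations and their invariant metrics. Theorem
\ref{t:average} is proved in Section \ref{s:average}. Section \ref{s:stability}
deals with the polytope, and Section \ref{s:proof} proves Theorem \ref{t:main}.

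\section{Energy functionals and an analytic criterion}\label{s:general}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension
$n$. We write $dd^c=2i\partial\bar\partial$,
$\Delta_\omega=-\Lambda_\omega dd^c$ and $\mu_\omega=\omega^n/\int_X\omega^n$.
The space of smooth $\varphi$ with $\omega_\varphi:=\omega+dd^c\varphi>0$ is
denoted by $\cK(X,\omega)$.

\subsection{The Monge--Amp\`ere energy}
This is the functional
\[
E_\omega(\varphi)=\frac1{(n+1)\int_X\omega^n}\sum_{i=0}^n
\int_X\varphi\,\omega^i\wedge\omega_\varphi^{n-i}.
\]
It satisfies $E_\omega(\varphi+c)=E_\omega(\varphi)+c$ and, along a smooth path
$\psi_t$ in $\cK(X,\omega)$,
\begin{equation}\label{e:dE}
\frac{d}{dt}E_\omega(\psi_t)=\int_X\dot\psi_t\,\mu_{\omega_{\psi_t}},\qquad
\frac{d^2}{dt^2}E_\omega(\psi_t)=
\int_X\big(\ddot\psi_t-|d\dot\psi_t|^2_{\omega_{\psi_t}}\big)\mu_{\omega_{\psi_t}}.
\end{equation}
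Taking $\psi_t=t\varphi$ gives $E_\omega(\varphi)\le\int_X\varphi\,\mu_\omega$.
We put
\[
\bJ(\omega_\varphi):=\sup_X\varphi-E_\omega(\varphi)\ge0 .
\]
A change of reference metric changes $\bJ$ by a bounded amount.

A smooth path $(\psi_t)_{t\in[0,1]}$ in $\cK(X,\omega)$ is a \emph{subgeodesic}
if $\ddot\psi_t\ge|d\dot\psi_t|^2_{\omega_{\psi_t}}$. Equivalently,
$\omega+dd^c\Psi\ge0$ on $X\times\{0\le\mathrm{Re}\,\tau\le1\}$, where
$\Psi(\cdot,\tau)=\psi_{\mathrm{Re}\,\tau}$.

\begin{theorem}[Chen \cite{Ch}]\label{t:chen}
For $\varphi\in\cK(X,\omega)$ and $\varepsilon>0$ there is a smooth path in
$\cK(X,\omega)$ from $0$ to $\varphi$ such that
$(\ddot\psi_t-|d\dot\psi_t|^2_{\omega_{\psi_t}})\,\omega_{\psi_t}^n
=\varepsilon\,\omega^n$.
\end{theorem}

\subsection{The relative Mabuchi energy}
Let $\Autr(X)$ be the connected group generated by the holomorphic vector fields
with zeros. Fix a maximal compact subgroup $K$, with complexification $K^\C$.
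Choose a maximal torus $T\subset K$ and a $T$-invariant metric in $[\omega]$, and
project its scalar curvature $L^2$-orthogonally onto the Hamiltonians of $T$.
The result is a Hamiltonian of the \emph{extremal vector field} $\xi_\ext$, which
is independent of these choices and central in $\mathrm{Lie}(K)$ \cite{FM}.

For a $\xi_\ext$-invariant metric $\omega_\varphi$, let $h_\varphi$ be the
Hamiltonian of $\xi_\ext$ with the same mean value as $\Scal(\omega_\varphi)$.
The relative Mabuchi energy is defined on such metrics, up to a constant, by
\[
d\cM(\dot\varphi)=-\int_X\dot\varphi\,
\big(\Scal(\omega_\varphi)-h_\varphi\big)\,\mu_{\omega_\varphi}.
\]
It is $K^\C$-invariant \cite[\S2.2]{He}. By Calabi's theorem \cite{Ca2}, every
extremal metric in $[\omega]$ can be moved by $\Autr(X)$ to a $K$-invariant one.

\begin{theorem}[Berman--Berndtsson \cite{BB}; see {\cite[\S2.2]{He}}]\label{t:BB}
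A $K$-invariant extremal metric minimizes $\cM$ among the $\xi_\ext$-invariant
metrics of its class. In particular, a cscK metric minimizes the Mabuchi energy
on its whole class.
\end{theorem}

\begin{theorem}[Chen--Cheng \cite{CC}, He {\cite[Theorem 3.1]{He}}]\label{t:CCH}
The class $[\omega]$ contains an extremal metric if and only if the following
hold:
\begin{enumerate}
\item[(a)] $\cM$ is bounded below on the $K$-invariant metrics in $[\omega]$;
\item[(b)] if $\omega_j\in[\omega]$ are $K$-invariant and $\cM(\omega_j)$ is
bounded, then there are $g_j\in K^\C$ such that $\bJ(g_j^*\omega_j)$ is bounded
along a subsequence.
\end{enumerate}
\end{theorem}

In \cite{He} this is stated with the distance $d_1$, whose bounded sets of
normalized potentials are those of $\bJ$ \cite[Proposition 5.5]{DR}. For cscK
metrics, the ``only if'' part goes back to Berman--Darvas--Lu \cite{BDL}.

\section{A class of toric fibrations}\label{s:fibrations}

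\subsection{The toric fiber}
We recall the Abreu--Guillemin theory \cite{Gu,Ab}, see also
\cite[Chapters 2 and 3]{Ap}. Let $\T$ be an $\ell$-dimensional torus with Lie
algebra $\tor$. Let $V$ be a compact toric K\"ahler manifold with Delzant
polytope $P=\{L_j\ge0\}\subset\tor^*$, where the $dL_j$ are primitive, and let
$P^0$ be the interior of $P$. The open orbit is $V^0\cong\T^\C=\T\times\tor$, and
we call $\rho$ its $\tor$-coordinate.

Put $u_0=\frac12\sum L_j\log L_j$, with Legendre transform $\Phi_0(\rho)$. Then
$\omega_0=dd^c\Phi_0$ extends to a K\"ahler metric in the given class on $V$,
and $H_0=(\Hess u_0)^{-1}$ is smooth on $P$. Let $\cS(P)$ be the set of
functions $u$ such that
\begin{equation}\label{e:abreu}
u-u_0\in C^\infty(P),\qquad \Hess u>0\text{ on }P^0,\qquad
\inf_{P^0}\det(H_0\Hess u)>0 .
\end{equation}
Sending $\varphi$ to the Legendre transform of $\Phi_0+\varphi$ is a bijection
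from the $\T$-invariant elements of $\cK(V,\omega_0)$ onto $\cS(P)$.

For $u\in\cS(P)$, the matrix $H=(\Hess u)^{-1}$ is smooth on $P$. On the facet
$\{L_j=0\}$ it satisfies $H(dL_j,\cdot)=0$ and $dH(dL_j,dL_j)=2\,dL_j$. Let $dx$
be a Lebesgue measure on $\tor^*$, and define $d\sigma$ on this facet by
$dL_j\wedge d\sigma=-dx$. Integrating by parts twice, as in
\cite[Lemma 3.3.5]{Do}, gives for $f,q\in C^\infty(P)$
\begin{equation}\label{e:ibp}
\int_P q\,\tr(H\Hess f)\,dx=\int_Pf\sum_{i,j}(qH_{ij})_{,ij}\,dx
+2\int_{\partial P}fq\,d\sigma .
\end{equation}
Given $v,w\in C^\infty(P)$ with $v>0$, the metric defined by $u$ is
\emph{$(v,w)$-cscK} in the sense of Lahdili \cite{La} when
\begin{equation}\label{e:wcsck}
\Scal_v(u):=-\sum_{i,j}(vH_{ij})_{,ij}=w .
\end{equation}

\subsection{Semi-simple principal fibrations and compatible metrics}
Let $(S,\omega_S)=\prod_a(S_a,\omega_a)$ be a product of compact cscK Hodge
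manifolds of complex dimensions $d_a$, and put $d=\sum d_a$. Let $Q\to S$ be a
principal $\T$-bundle with a connection $\theta$ of curvature
$\sum_a\omega_a\otimes p_a$, where the $p_a\in\tor$ are lattice vectors. The
associated \emph{semi-simple principal toric fibration} is
$\pi:M=Q\times_\T V\to S$. On the dense open set
$M^0=Q\times_\T V^0\cong Q\times\tor$, its complex structure is determined by
requiring that $\pi$ be holomorphic and that $d^c\rho=\theta$. The
$\T$-invariant functions on $M$ are identified with those on $S\times V$.

Fix constants $c_a$ with $\langle p_a,x\rangle+c_a>0$ on $P$. For $x\in P$ set
\begin{equation}\label{e:v}
\omega_x=\sum_a(\langle p_a,x\rangle+c_a)\,\omega_a,\qquad
v(x)=\prod_a(\langle p_a,x\rangle+c_a)^{d_a}.
\end{equation}
Each $\omega_x$ is cscK, and $\omega_x^d=v(x)\,\omega_S^d$. Hence
\begin{equation}\label{e:mu}
\mu_{\omega_x}=\mu:=\mu_{\omega_S}\quad\text{for all }x\in P .
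\end{equation}
We scale $dx$ so that $\int_Pv\,dx=1$.

A toric metric $dd^c\Phi(\rho)$ in $[\omega_0]$, with moment map
$m=\partial_\rho\Phi$ onto $P$, defines the \emph{compatible} K\"ahler metric
\[
\sum_ac_a\omega_a+dd^c\Phi
=\sum_a(\langle p_a,m\rangle+c_a)\,\omega_a+\langle dm\wedge\theta\rangle
\]
on $M$ \cite{ACGT2}. These metrics lie in one class $\alpha$, the
\emph{compatible class} determined by the $c_a$. We write $\tom_0$ for the one
coming from $\Phi_0$.

\subsection{Invariant metrics in momentum coordinates}\label{ss:legendre}
Now let $\tom=\tom_0+dd^c\varphi$ be any $\T$-invariant K\"ahler metric in
$\alpha$. On $M^0$ we have $\tom=\sum c_a\omega_a+dd^c\Phi$ with
$\Phi(s,\rho)=\Phi_0(\rho)+\varphi(s,\rho)$. Let $u(s,\cdot)\in\cS(P)$ be the
Legendre transform of $\Phi(s,\cdot)$:
\[
u(s,x)=\langle x,\rho\rangle-\Phi(s,\rho),\qquad
x=\partial_\rho\Phi,\qquad\rho=\partial_xu .
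\]
Thus $x$ is the moment map of $\tom$ with image $P$, and we regard invariant
functions on $M^0$ as functions of $(s,x)\in S\times P^0$. The compatible metrics
are those for which $u$ does not depend on $s$. By Legendre duality,
\begin{equation}\label{e:dual}
\sup_M\varphi=\sup_{S\times P}(u_0-u),\qquad
\dot u=-\dot\varphi\ \text{ along a path of potentials}.
\end{equation}
Writing $d_S$ for the differential along $S$, we put
\[
G=\Hess_xu,\quad H=G^{-1},\quad F=\log\det(H_0G),\quad
\chi_x=\omega_x-d_Sd_S^cu(\cdot,x),\quad q=\chi_x^d/\omega_S^d .
\]
Since $\chi_x\in[\omega_x]$, we have $q\mu=v\,\mu_{\chi_x}$.

\begin{lemma}\label{l:legendre}
\begin{enumerate}
\item[(i)] The functions $u-u_0$, $H$ and $F$ are smooth on $S\times P$, and
depend smoothly on any parameter on which $\varphi$ does.
\item[(ii)] The form $\chi_x$ is K\"ahler for all $x\in P$. For $x\in P^0$ it is
the K\"ahler quotient of $\tom$ at level $x$.
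\item[(iii)] The image of $\mu_{\tom}$ on $S\times P$ is $q\,\mu\,dx$, and
\begin{equation}\label{e:scal}
\Scal(\tom)=\Scal(\chi_x)-\Delta_{\chi_x}F-\frac1q\sum_{i,j}(qH_{ij})_{,ij}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is Abreu's argument with parameters. Take affine coordinates in which a
given vertex of $P$ is the origin and the adjacent facets are $\{x_i=0\}$. In the
corresponding chart $\C^\ell\subset V$, put $r_i=|z_i|^2=e^{2\rho_i}$. Then
$\Phi$ is smooth and $\T$-invariant on $S\times\C^\ell$, so it is a smooth
function of $(s,r)\in S\times[0,\infty)^\ell$ \cite{Sc}. We have
$x_i=2r_i\Phi_{r_i}$. Positivity of $\tom$ on the fibers gives $\Phi_{r_i}>0$ and
the invertibility of $\partial x/\partial r$, including where some $r_i$ vanish.
So $r$ is a smooth function of $(s,x)$, and so is
\[
u-\tfrac12\sum x_i\log x_i=-\tfrac12\sum x_i\log(2\Phi_{r_i})-\Phi .
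\]
These charts cover $V$, so $u-u_0$ is smooth. The matrix
$H_0G=I+H_0\Hess_x(u-u_0)$ is then smooth on $S\times P$, with positive
determinant by \eqref{e:abreu}. This gives the claim for $F$ and for
$H=(H_0G)^{-1}H_0$. Further parameters are treated like $s$.

(ii) We have $d^c\Phi=-d_S^cu+\langle x,\theta\rangle$. Put
$\theta_u=\theta-d^c_S\partial_xu$. Differentiating, and using
$\theta=d^c\partial_xu$, we get
\begin{equation}\label{e:ansatz}
\tom=\chi_x+\langle dx\wedge\theta_u\rangle,\qquad\theta_u=G\,d^cx .
\end{equation}
So $\tom$ restricts to $\pi^*\chi_x$ on the level set over $x\in P^0$. By
compactness $\tom\ge\varepsilon\pi^*\omega_S$ for some $\varepsilon>0$. Hence
$\chi_x\ge\varepsilon\omega_S$ on $P^0$, and on $P$ by continuity.

(iii) By \eqref{e:ansatz}, the volume form of $\tom$ is a constant multiple of
$q\,\omega_S^d\wedge\bigwedge_i(dx_i\wedge\theta_i)$, which gives the first claim.
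Also $|df|^2_{\tom}=|d_Sf|^2_{\chi_x}+\sum H_{ij}f_{,i}f_{,j}$ for invariant
$f$. Therefore
\[
\Delta_{\tom}f=\Delta_{\chi_x}f-\frac1q\sum_{i,j}(qH_{ij}f_{,j})_{,i}.
\]
Write locally $\omega_S^d=e^\kappa|\eta|^2$, with $\eta$ a holomorphic volume
form. The product of $\eta$ with the invariant holomorphic volume form of the
fibers $\T^\C$ has squared modulus proportional to
$|\eta|^2\wedge\bigwedge_i(d\rho_i\wedge\theta_i)$. Relative to this, the volume
form of $\tom$ has density $e^\kappa q\det H$, up to a constant factor. Thus
\[
\Scal(\tom)=\Delta_{\tom}(\kappa+\log q+\log\det H),\qquad
\Scal(\chi_x)=\Delta_{\chi_x}(\kappa+\log q).
\]
Now $\Delta_{\chi_x}\log\det H=-\Delta_{\chi_x}F$. Since $H^{-1}$ is a Hessian,
we also have $\sum_jH_{ij}(\log\det H)_{,j}=\sum_jH_{ij,j}$. Formula
\eqref{e:scal} follows.
\end{proof}

For a compatible metric, $\chi_x=\omega_x$ and $q=v$, so \eqref{e:scal} becomes
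\begin{equation}\label{e:scalcomp}
\Scal(\tom)=\Scal(\omega_x)+\Scal_v(u)/v .
\end{equation}

\subsection{The extremal vector field}
Let $K_S$ be the product of the connected groups of Hamiltonian isometries of the
$(S_a,\omega_a)$. It preserves every $\omega_x$, and it is maximal compact in
$\Autr(S)$ \cite{Ca2}. The next lemma is from \cite{ACGT2}; we recall the proof.

\begin{lemma}\label{l:lift}
The action of $K_S$ lifts to a compact connected group $\hat K\subset\Autr(M)$
which is a central extension of $K_S$ by $\T$. If $K\supset\hat K$ is maximal
compact in $\Autr(M)$, then the extremal vector field of $(K,\alpha)$ lies in
$\tor$.
\end{lemma}

\begin{proof}
Let $\hat K$ be the identity component of the group of automorphisms of
$(Q,\theta)$ covering elements of $K_S$. A Killing field $Z$ on $S_a$ with
$\iota_Z\omega_a=-df$ has the lift $Z^{\mathrm{hor}}+fp_a$, which preserves
$\theta$. The induced field on $(M,\tom_0)$ is Killing, with Hamiltonian
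$(\langle p_a,x\rangle+c_a)f$. This proves the first claim.

The preimage $T\subset\hat K$ of a maximal torus $T_S\subset K_S$ is a torus, and
it is maximal in $K$. Indeed, a torus $T'\supset T$ in $K$ acts on
$S=M^0/\T^\C$ through a torus of $\Autr(S)$ containing $T_S$, hence through
$T_S$. An element of $\mathrm{Lie}(T')$ projecting to zero is given by a
holomorphic map $S\to\tor^\C$. This map is constant, so the element lies in
$\tor^\C\cap\mathrm{Lie}(K)=\tor$. Thus $T'=T$.

The Hamiltonians of $T$ are spanned by the affine functions of $x$ and by
functions $(\langle p_a,x\rangle+c_a)f$ with $\int_Sf\mu=0$. The latter are
orthogonal to all functions of $x$, and $\Scal(\tom_0)$ is a function of $x$ by
\eqref{e:scalcomp}. Its projection is therefore an affine function
$\ell_\ext(x)$.
\end{proof}

We fix such a $K$. The moment map of every $\T$-invariant metric in $\alpha$
pushes the normalized volume forward to $v\,dx$, so $h_\varphi=\ell_\ext(x)$ for
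all of them. We normalize $\cM(\tom_0)=0$ and define the second weight by
\begin{equation}\label{e:w}
w(x)=v(x)\big(\ell_\ext(x)-\Scal(\omega_x)\big)
=v(x)\Big(\ell_\ext(x)-\sum_a\frac{\Scal(\omega_a)}{\langle p_a,x\rangle+c_a}\Big).
\end{equation}
The \emph{weighted Donaldson--Futaki invariant} of $f\in C^0(P)$ is
\[
\cF_{v,w}(f)=2\int_{\partial P}fv\,d\sigma-\int_Pfw\,dx .
\]
If $f$ is affine, then \eqref{e:ibp} and \eqref{e:scalcomp} give
$\cF_{v,w}(f)=\int_Pf\,(\Scal(\tom_0)-\ell_\ext)\,v\,dx=0$.

\section{Averaging over the base}\label{s:average}

\subsection{Concavity of the energy}
It is well known that $E_\omega$ is concave for fixed $\omega$. Because of
\eqref{e:mu}, it remains concave when the class varies too.

\begin{lemma}\label{l:concave}
The function $(x,\phi)\mapsto E_{\omega_x}(\phi)$ is concave on the convex set
of pairs $(x,\phi)\in P\times C^\infty(S)$ with $\omega_x+dd^c\phi>0$.
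\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{e:sup}
E_{\omega_x}(\phi)=\sup\Big\{\int_S\dot\psi_0\,\mu\ :\
(\psi_t)\text{ a subgeodesic in }\cK(S,\omega_x)\text{ from $0$ to }\phi\Big\}.
\end{equation}
By \eqref{e:dE} and \eqref{e:mu}, $E_{\omega_x}$ is convex along a subgeodesic,
with initial slope $\int_S\dot\psi_0\,\mu$. This gives ``$\ge$''. Along the path
of Theorem \ref{t:chen} the second derivative equals $\varepsilon$, so
$E_{\omega_x}(\phi)=\int_S\dot\psi_0\,\mu+\varepsilon/2$. This gives ``$\le$''.

The form $\omega_x+dd^c\Psi$ is affine in $(x,\Psi)$. Hence a convex combination
of subgeodesics for two pairs $(x,\phi)$ and $(x',\phi')$ is a subgeodesic for
the same combination of these pairs. The quantity maximized in \eqref{e:sup} is
linear in $\psi$ and does not involve $x$, so the supremum is concave.
\end{proof}

Let $\tom$ and $u$ be as in \S\ref{ss:legendre}, and define $\bar u$ by
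\eqref{e:ubar}. Then $\bar u-u_0=-E_{\omega_x}(u_0-u)$ is smooth on $P$ by Lemma
\ref{l:legendre}(i). If $\tom$ is compatible, then $\bar u=u$.

\begin{lemma}\label{l:hess}
On $P^0$ we have $\Hess\bar u\ge\int_SG\,\mu_{\chi_x}$.
\end{lemma}

\begin{proof}
Fix $x\in P^0$ and $y\in\tor^*$. In $C^\infty(S)$ we can expand
\[
-u(\cdot,x+ty)=\phi_t-\tfrac12t^2\,G(y,y)+O(t^3),
\]
where $\phi_t$ is affine in $t$ and $G$ is evaluated at $(\cdot,x)$. By
\eqref{e:dE},
\[
\bar u(x+ty)=-E_{\omega_{x+ty}}(\phi_t)
+\tfrac12t^2\int_SG(y,y)\,\mu_{\chi_x}+O(t^3).
\]
The first term on the right is smooth and convex near $t=0$, by Lemma
\ref{l:concave}.
\end{proof}

\subsection{The Mabuchi energy}
Let $\cM^S_x$ be the Mabuchi energy on the class $[\omega_x]$, normalized by
$\cM^S_x(\omega_x)=0$. It is nonnegative by Theorem \ref{t:BB}.

\begin{prop}\label{p:formula}
For every $\T$-invariant metric $\tom=\tom_0+dd^c\varphi$ we have
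\begin{align}
E_{\tom_0}(\varphi)&=-\int_P(\bar u-u_0)\,v\,dx,\label{e:E}\\
\cM(\tom)&=\cF_{v,w}(\bar u-u_0)-\int_P\Big(\int_SF\,\mu_{\chi_x}\Big)v\,dx
+\int_P\cM^S_x(\chi_x)\,v\,dx .\label{e:M}
\end{align}
\end{prop}

\begin{proof}
All terms vanish at $\varphi=0$, so we compare their derivatives along
$t\varphi$. Lemma \ref{l:legendre} allows us to differentiate under the
integrals. We have
\[
v\,\dot{\bar u}=\int_S\dot u\,q\mu,\qquad
\dot q=q\,\Delta_{\chi_x}\dot u,\qquad\dot F=\tr(H\Hess_x\dot u).
\]
The first identity, together with \eqref{e:dual} and Lemma
\ref{l:legendre}(iii), gives \eqref{e:E}.

Write $\iint f$ for $\int_P\int_Sf\,\mu\,dx$, so that the middle term of
\eqref{e:M} is $-\iint Fq$. Integrate by parts on $S$ and, using \eqref{e:ibp},
on $P$. Then \eqref{e:scal} yields
\begin{align*}
-\frac{d}{dt}\iint Fq
&=-\iint\dot u\Big(\sum_{i,j}(qH_{ij})_{,ij}+q\,\Delta_{\chi_x}F\Big)
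-2\int_{\partial P}\dot{\bar u}\,v\,d\sigma\\
&=\iint\dot u\,\big(\Scal(\tom)-\Scal(\chi_x)\big)q
-2\int_{\partial P}\dot{\bar u}\,v\,d\sigma .
\end{align*}
The derivatives of the other two terms are
\begin{align*}
\cF_{v,w}(\dot{\bar u})&=2\int_{\partial P}\dot{\bar u}\,v\,d\sigma
+\iint\dot u\,\big(\Scal(\omega_x)-\ell_\ext\big)q,\\
\frac d{dt}\int_P\cM^S_x(\chi_x)\,v\,dx
&=\iint\dot u\,\big(\Scal(\chi_x)-\Scal(\omega_x)\big)q .
\end{align*}
The sum of the three is $\iint\dot u\,(\Scal(\tom)-\ell_\ext)\,q$, which is the
derivative of $\cM$.
\end{proof}

In particular, the compatible metric defined by $u\in\cS(P)$ has energy
\begin{equation}\label{e:Mvw}
\cM_{v,w}(u):=\cF_{v,w}(u-u_0)-\int_P\log\det(H_0\Hess u)\,v\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:average}]
The function $\log\det$ is concave and increasing on positive definite matrices.
By Lemma \ref{l:hess} and Jensen's inequality, on $P^0$ we have $\Hess\bar u>0$
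and
\[
\log\det(H_0\Hess\bar u)\ge\int_SF\,\mu_{\chi_x}.
\]
Since $F$ is bounded, $\bar u$ satisfies \eqref{e:abreu}, that is,
$\bar u\in\cS(P)$. Substituting this inequality in \eqref{e:M} finishes the
proof.
\end{proof}

\section{Weighted toric K-stability}\label{s:stability}

Let $\CV(P)$ be the set of continuous convex functions on $P$ that are smooth on
$P^0$. Fix $x_0\in P^0$. For $f\in\CV(P)$, let $f^*$ be $f$ minus its tangent
affine function at $x_0$, so that $f^*\ge f^*(x_0)=0$. We write $\|\cdot\|_1$
for the norm of $L^1(P,dx)$.

\begin{define}
The polytope $P$ is \emph{$(v,w)$-uniformly K-stable} if there is $\lambda>0$
such that $\cF_{v,w}(f)\ge\lambda\|f^*\|_1$ for all $f\in\CV(P)$.
\end{define}

If $u\in\cS(P)$ and $H=(\Hess u)^{-1}$, then
\begin{equation}\label{e:fatou}
0\le\int_Pv\,\tr(H\Hess f)\,dx\le\cF_{v,\Scal_v(u)}(f)
\qquad\text{for all }f\in\CV(P).
\end{equation}
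To see this, apply \eqref{e:ibp} to $f(x_0+t(x-x_0))$, which is smooth on $P$
for $t<1$. Then let $t\to1$ and use Fatou's lemma.

\begin{prop}[\cite{CLS,LLS}]\label{p:necessary}
If \eqref{e:wcsck} has a solution in $\cS(P)$, then $P$ is $(v,w)$-uniformly
K-stable.
\end{prop}

\begin{proof}
By \eqref{e:fatou}, $\cF_{v,w}\ge0$ on $\CV(P)$. If stability fails, there are
$f_j=f_j^*$ with $\|f_j\|_1=1$ and $\cF_{v,w}(f_j)\to0$. Then
$\int_{\partial P}f_j\,d\sigma$ is bounded, and \eqref{e:fatou} shows that
$\Hess f_j\to0$ in $L^1_{\mathrm{loc}}(P^0)$. By convexity, a subsequence
converges locally uniformly on $P^0$. The limit is affine, nonnegative and zero
at $x_0$, so it vanishes.

Each $f_j$ is nondecreasing along rays from $x_0$. Its integral over the
complement of $x_0+t(P-x_0)$ in $P$ is therefore at most
$C(1-t)\int_{\partial P}f_j\,d\sigma$. It follows that $\|f_j\|_1\to0$ along the
subsequence, a contradiction.
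\end{proof}

\begin{prop}[\cite{Do,ZZ,Ju}]\label{p:coercive}
If $P$ is $(v,w)$-uniformly K-stable, then there are $\delta,C>0$ such that
$\cM_{v,w}(u)\ge\delta\|u^*\|_1-C$ for all $u\in\cS(P)$.
\end{prop}

\begin{proof}
Put $w_0=\Scal_v(u_0)$ and let $0<\varepsilon<1$. A matrix $A$ with positive
eigenvalues satisfies $\log\det A\le\varepsilon\tr A+C_\varepsilon$. We apply
this to $A=H_0\Hess u$, and use \eqref{e:fatou} with $H=H_0$ and $f=u^*$. This
gives
\begin{align*}
\cM_{v,w}(u)&\ge\cF_{v,w}(u^*)-\varepsilon\,\cF_{v,w_0}(u^*)-C'_\varepsilon\\
&\ge\big((1-\varepsilon)\lambda-\varepsilon\sup_P|w-w_0|\big)\|u^*\|_1
-C'_\varepsilon .
\end{align*}
It remains to take $\varepsilon$ small.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

By \eqref{e:scalcomp} and \eqref{e:w}, a solution of \eqref{e:wcsck} gives a
compatible metric with scalar curvature $\ell_\ext(x)$. So $(3)\Rightarrow(2)$.
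The implication $(2)\Rightarrow(1)$ is trivial, and $(3)\Rightarrow(4)$ is
Proposition \ref{p:necessary}. Two implications remain.

\subsection{An extremal metric gives a weighted cscK metric}
Assume (1), and let $\tom\in\alpha$ be a $K$-invariant extremal metric. By
Theorems \ref{t:average} and \ref{t:BB},
\[
\cM_{v,w}(\bar u)\le\cM(\tom)\le\cM_{v,w}(u')\qquad\text{for all }u'\in\cS(P).
\]
So $\bar u$ minimizes $\cM_{v,w}$ on $\cS(P)$. Differentiating \eqref{e:Mvw} at
$\bar u$ in the direction $f\in C_c^\infty(P^0)$ gives
$\int_Pf\,(\Scal_v(\bar u)-w)\,dx=0$. Hence $\Scal_v(\bar u)=w$, which is (3).

\subsection{Stability gives an extremal metric}
Assume (4). By Theorem \ref{t:average} and Proposition \ref{p:coercive}, every
$\T$-invariant metric in $\alpha$ satisfies
\begin{equation}\label{e:key}
\cM(\tom)\ge\delta\|\bar u^*\|_1+\int_P\cM^S_x(\chi_x)\,v\,dx-C .
\end{equation}
This gives condition (a) of Theorem \ref{t:CCH}. To check (b), let
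$\tom_j=\tom_0+dd^c\varphi_j$ be $K$-invariant metrics with $\cM(\tom_j)$
bounded. Denote the associated objects by $u_j$, $\bar u_j$ and $\chi_{j,x}$.
Below, $C$ stands for constants independent of $j$.

\smallskip
\emph{Step 1: normalization.}
Let $\hat g\in\hat K^\C\subset K^\C$ cover $g\in K_S^\C$. As $\hat g$ commutes
with $\T$, it pulls back a $\T$-invariant metric with quotients $\chi_x$ to a
$\T$-invariant metric with quotients $g^*\chi_x$. In particular the
$\chi_{j,x}$ are $K_S$-invariant.

By \eqref{e:key} and Fatou's lemma, $\liminf_j\cM_x^S(\chi_{j,x})$ is finite for
almost every $x$. Choose such a point $x_1\in P^0$, and pass to a subsequence
along which $\cM^S_{x_1}(\chi_{j,x_1})$ is bounded. Since $\omega_{x_1}$ is cscK,
Theorem \ref{t:CCH} applied to $S$ gives $g_j\in K_S^\C$ with
$\bJ(g_j^*\chi_{j,x_1})\le C$, along a further subsequence. Replace $\tom_j$ by
its pullback under a lift of $g_j$ to $\hat K^\C$. This keeps the
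$\T$-invariance and the value of $\cM$.

Acting by $\T^\C$ and adding a constant to $\varphi_j$ adds an arbitrary affine
function of $x$ to both $u_j$ and $\bar u_j$, and leaves the quotients unchanged.
So we may also assume $\bar u_j=\bar u_j^*$. Applying \eqref{e:key} again, we now
have
\begin{equation}\label{e:norm}
\bar u_j\ge0,\qquad\|\bar u_j\|_1\le C,\qquad
\bar u_j(x_1)-\min_Su_j(\cdot,x_1)=\bJ(\chi_{j,x_1})\le C .
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $u_j$.}
The function $f_j(x)=\int_Su_j(\cdot,x)\,\mu$ is convex on $P$. It satisfies
$f_j\le\bar u_j$ because $E_{\omega_x}(\phi)\le\int_S\phi\,\mu$, and
$f_j(x_1)\ge-C$ by \eqref{e:norm}. A convex function is at most its mean over a
ball at the center of that ball. Hence $f_j\le\bar u_j\le C$ on a fixed small
ball $B$ around $x_1$.

Fix $\varepsilon>0$ such that $x'=x_1-\varepsilon(x-x_1)$ lies in $B$ for all
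$x\in P$. By convexity,
\[
\varepsilon f_j(x)\ge(1+\varepsilon)f_j(x_1)-f_j(x')\ge-C .
\]
Finally, $d_Sd_S^cu_j<\omega_x\le C\omega_S$. Green's formula on $(S,\omega_S)$
then gives $u_j(s,x)\ge f_j(x)-C$. Thus $u_j\ge-C$ on $S\times P$.

\smallskip
\emph{Step 3: conclusion.}
By \eqref{e:dual}, \eqref{e:E}, \eqref{e:norm} and Step 2,
\[
\bJ(\tom_j)=\sup_{S\times P}(u_0-u_j)+\int_P(\bar u_j-u_0)\,v\,dx\le C .
\]
This is condition (b). By Theorem \ref{t:CCH}, the class $\alpha$ contains an
extremal metric. \qed

\begin{remark}
The proof of Proposition \ref{p:necessary} does not use that $H^{-1}$ is a
Hessian. As observed in \cite{Le,Ju}, it therefore applies to involutive almost
K\"ahler solutions of \eqref{e:wcsck}. The applications to projective plane
bundles over curves in \cite[\S8]{Ju} then follow from Theorem \ref{t:main} as
they do there.
\end{remark}

\end{document}
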